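\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Global Cold Plasma Waves and Instability of the Pair
Production Region in Magneto-Rotational Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cold plasma waves are studied in the planar analogue of the Kerr
magnetosphere, including its pair production region. The background
solves the full general relativistic magnetohydrodynamical equations,
and no plane wave form is imposed in the radial direction. We prove
that the wind is unstable when the pairs are injected slowly. For
injection four-speed $\eta\to0$, every transverse wave number $k_x$
and all mass loadings outside a discrete set, there are modes with
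$\omega=k_xV_F+i\kappa(1-w/N)+O(N^{-2})$. Here $V_F$ is the field line
velocity, $\kappa$ is a rate fixed at the source, $N=\ln(1/\eta)$ and
$w$ is any nonzero root of $e^w=1+w$. For light winds and $k_x=0$, we
obtain the critical magnetization for instability as a quadrature.
Above this value we find the transmission coefficient of the pair
production region and show that it can exceed unity.
\end{abstract}
{\bf Keywords:} 3+1 formalism, GRMHD, Kerr planar analogue, cold
plasma, dispersion relation, instability.\\
\\
{\bf PACS numbers:} 95.30.Qd, 95.30.Sf, 04.70.-s

\section{Introduction}

A rotating black hole drags the magnetic field lines which thread it
and can give up its spin energy through them \cite{BZ}. The plasma on
these lines falls inwards near the horizon and is flung outwards at
large distances. It must therefore be resupplied in between, and the
usual source is pair production. The resulting double wind obeys the
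general relativistic magnetohydrodynamical (GRMHD) equations. Its
waves determine whether the two parts of the flow can communicate and
whether a steady flow can persist.

Stationary winds have received much attention. Takahashi et al.\
\cite{T} gave the conditions for energy extraction by a cold inflow.
Globus and Levinson \cite{GL} included the plasma source. Current jet
models still join a cold inflow to a cold outflow across a thin
surface \cite{ZH}. Waves have mostly been treated without plasma
inertia. In that limit, Yang and Zhang \cite{YZ} found evidence that
the Blandford-Znajek solution is mode stable. Noda et al.\ \cite{No}
discussed Alfv\'enic superradiance. Koide et al.\ \cite{Ko} followed
Alfv\'en waves in time and reported an instability beyond the outer
light surface. Time dependence related to the plasma supply has been
seen in kinetic simulations \cite{Ni} and in simulations of Newtonian
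disk winds \cite{OP,An}.

Zhang \cite{Z1,Z2} retained the inertia. Using the 3+1 formalism, he
introduced a planar analogue of the Kerr metric, constructed cold
winds in it and studied their perturbations. Sharif and Sheikh
\cite{S1,S2} derived local dispersion relations in this model. In
\cite{S2} they solved a quintic relation numerically, listed regions
of growth and damping, and concluded that waves can carry energy out
of the pair production region. That analysis prescribes a uniform
field and density, takes plane waves in the radial coordinate $z$ with
$k_z=-k_x$, and omits the layer $|z|<1$ which contains the source.

In this paper all of these restrictions are removed. We obtain the
complex frequencies of waves which extend over the whole
magnetosphere, and find that the omitted layer makes the wind unstable
(Theorem \ref{th1}). For light winds we determine the threshold of the
instability and the transmission of waves through the layer (Theorem
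\ref{th2}). To our knowledge these results are new. The mechanism is a
delayed feedback, of the general kind known from the Pierce diode
\cite{Pi} and from advective-acoustic cycles \cite{FT}. Our dispersion
function is an Evans function in the sense of \cite{PW}.

The paper is arranged as follows. Section \textbf{2} specifies the
spacetime and Section \textbf{3} the stationary wind. Section
\textbf{4} contains the perturbed equations and the exact dispersion
relation. This relation is solved in Section \textbf{5}. The results
and their limits are summarized in Section \textbf{6}.

\section{Description of Model Spacetime}

The planar analogue of the Kerr metric is \cite{Z2}
\begin{equation}
ds^2=-dt^2+(dx+\beta(z)dt)^2+dy^2+dz^2 .
\end{equation}
Here $x$ plays the role of the azimuth and $z$ that of the radius. The
horizon lies at $z=-\infty$ and pairs are created at $z=0$. Let $V_F$
be the constant velocity of the field lines and put
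$$X=x-V_Ft,\qquad C=\beta+V_F .$$
In the coordinates $(t,X,y,z)$ the metric keeps its form, with $C$ in
place of $\beta$. On functions independent of $y$,
$$\Box=-(\partial_t-C\partial_X)^2+\partial_X^2+\partial_z^2 .$$

We allow any smooth $C$ with $C(0)=0$ and $C'>0$, such that $C$ tends
to finite limits and $C'$ to zero exponentially as $z\to\pm\infty$. A
prime denotes $d/dz$ and $C_*=\sup|C|$. The choice of \cite{S2} is
$V_F=1$, $C=\tanh z$. Velocities are referred to the fiducial observer
(FIDO), whose four-velocity is $\partial_t-C\partial_X$.

\section{Plasma Flow and Related Assumptions}

As in \cite{S2}, the flow and the field lie in the $xz$-plane and do
not depend on $y$. We write
$\mathbf B=B(-\partial_z\psi,0,\partial_X\psi)$ with constant $B$, and
measure the rest-mass density $\rho$ in units of $B^2/4\pi$. The
four-velocity $U$ has FIDO components $(\gamma,p,0,q)$, so that
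$U_t=Cp-\gamma$ and $U_X=p$. For indices in $(t,X,z)$ the stress
tensor is
$$T_{\alpha\beta}=\rho U_\alpha U_\beta
+\partial_\alpha\psi\,\partial_\beta\psi
-\tfrac12g_{\alpha\beta}(\nabla\psi)^2 .$$
With $D=U^\alpha\partial_\alpha$ and $f=-\Box\psi/\rho$, the cold
GRMHD equations for $z\ne0$ are
\begin{equation}\label{mhd}
\nabla_\alpha(\rho U^\alpha)=0,\quad D\psi=0,\quad
DU_t=f\partial_t\psi,\quad DU_X=f\partial_X\psi .
\end{equation}
The last two are the Killing components of
$U^\beta\nabla_\beta U_\alpha=f\partial_\alpha\psi$. The remaining
component follows from them and from $U\cdot U=-1$, since $q\neq0$.

For a stationary flow, $\psi=X+\int\Lambda(z)\,dz$. The pitch used in
\cite{S2} is $\lambda=-\Lambda$. We take trailing field lines,
$\Lambda>0$. Equations (\ref{mhd}) give $f=qp'$ and the known
integrals \cite{Z1,Z2}
\begin{equation}\label{int}
\rho q=A,\quad p+\Lambda q=C\gamma,\quad \gamma-Cp=E,\quad
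\Lambda+Ap=L .
\end{equation}
If $\Lambda$ and $\rho$ were both constant, then $p$, $q$, $\gamma$
and hence $C$ would be constant. Thus the background of \cite{S2} does
not satisfy the momentum equation, and we have to replace it.

The source emits a mass flux $\epsilon$ to each side, so
$A=\epsilon\operatorname{sgn}z$. The pairs leave along the field with
four-speed $\eta>0$, so $E=\sqrt{1+\eta^2}$. The pitch has the same
value $\Lambda_0$ on both faces of the source, which therefore
supplies no net momentum in the FIDO frame. The map
$(X,z,\psi)\to(-X,-z,-\psi)$ turns the inflow into an outflow with
shift $-C(-z)$. It is therefore enough to treat $z>0$. Define
$$h=\sqrt{1+\Lambda^2-C^2},\quad j=\sqrt{\eta^2+C^2},\quad
h_0=\sqrt{1+\Lambda_0^2},\quad \kappa=\frac{C'(0)}{h_0}.$$
The comoving field strength is $Bh$. We solve the two middle relations
of (\ref{int}) for $\gamma$ and $p$ and use $\gamma^2=1+p^2+q^2$. This
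gives
\begin{equation}\label{qp}
q=\frac jh,\qquad
p=\frac{CE-\Lambda q}{1-C^2}
=\frac{C^2E^2-\Lambda^2\eta^2}{h(CEh+\Lambda j)} .
\end{equation}
The second form of $p$ is regular at $C=1$. The pitch is fixed by
\begin{equation}\label{wind}
\Lambda+\epsilon p=\Lambda_0-\epsilon\Lambda_0\eta/h_0 .
\end{equation}
Since $\partial p/\partial\Lambda=-j/h^3$, the $\Lambda$-derivative of
the left side is $H/h^2$, where
$$H=h^2-Aq .$$
The condition $H>0$ says that the flow is slower than the fast wave
along $z$.

Let $\Lambda_*=\sqrt{\max(0,C_*^2-1)}$ and assume
$\Lambda_0>\Lambda_*$. Put
$$\epsilon_*=\sup_{\Lambda_*<\Lambda<\Lambda_0}
\frac{(\Lambda_0-\Lambda)\,h\,(h+\Lambda)}{C}\bigg|_{C=C_*}.$$
For $C=\tanh z$ this is $8\Lambda_0^3/27$.

\begin{lemma}\label{l1}
For $0\le\epsilon<\epsilon_*$ and small $\eta\geq0$, the wind exists
on both sides of the source, with $\Lambda$ and $H$ bounded below by
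positive constants. For $\eta=0$ it is analytic in $\epsilon$, and
$p'>0$, $\Lambda'\le0$ on $z>0$.
\end{lemma}

\begin{proof}
For $\eta=0$ we have $p=C/[h(h+\Lambda)]$. This is increasing in $C$
and convex in $\Lambda$. By the definition of $\epsilon_*$, there is
$\Lambda_1\in(\Lambda_*,\Lambda_0)$ at which
$\Lambda+\epsilon p<\Lambda_0$ for $C=C_*$, and hence for all
$0\le C\le C_*$. At $\Lambda=\Lambda_0$ we have
$\Lambda+\epsilon p\ge\Lambda_0$. By convexity, (\ref{wind}) has one
root in $(\Lambda_1,\Lambda_0]$ and $H>0$ there. The implicit function
theorem on the compact range of $C$ gives the bounds and the
analyticity. It also gives $dp/dC=(h^2/H)\,\partial p/\partial C>0$.
For $\eta>0$, both $p$ and $\partial p/\partial\Lambda$ change by
$O(\eta)$ uniformly, so the root persists.
\end{proof}

The energy flux associated with $\partial_t$ at fixed $x$ is
$V_FL+AE$. The wind thus extracts energy from the hole when
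$V_FL>\epsilon E$. For $C=\tanh z$, $V_F=\Lambda_0=1$ and small
$\eta$, all the winds of Lemma \ref{l1} do so.

Near the source we use the variable $\xi$ defined by
$$C=\eta\sinh\xi,\qquad j=\eta\cosh\xi .$$
By (\ref{qp}) and (\ref{wind}), $\Lambda$ is a smooth function of
$(C,j,\eta)$ near $(0,0,0)$. Also $j'=C'\tanh\xi$. Hence, for
$0\le z\le1$,
\begin{equation}\label{near}
\begin{split}
&\Lambda=\Lambda_0+O(j),\qquad H=h_0^2+O(j),\qquad \gamma=1+O(j),
\qquad p,\,q=O(j),\\
&q'=\kappa\tanh\xi+O(j),\qquad
p'=\kappa(h_0-\Lambda_0\tanh\xi)+O(j),\\
&q\,\frac{d}{dz}=(\kappa+O(j))\frac{d}{d\xi}.
\end{split}
\end{equation}
These estimates are uniform in small $\eta$ and in $\epsilon$ on
compact subsets of $[0,\epsilon_*)$. For $\eta=0$ they hold with
$\xi=\ln C$ and with $\tanh\xi$ replaced by $1$.

\section{Fourier Analyzed Perturbed GRMHD Equations}

Only $t$ and $X$ are Fourier analyzed. We take perturbations in the
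$xz$-plane proportional to $e^{st+ikX}$, with $s\ne0$ and $k=k_x$
real. The frequency in the original coordinates is
$$\omega=kV_F+is .$$
Define the amplitudes $\phi,\chi,a,\mu,\Pi$, which are functions of
$z$, by
$$\delta\psi=\phi,\quad \delta U_t=s\chi,\quad \delta p=ik\chi+a,\quad
\delta(\rho q)=\mu,\quad \Pi=\phi'+Aa .$$
We also write
$$\Sigma=s-ikC,\quad \Delta=\gamma\Sigma+ikp,\quad R=\Sigma^2+k^2,\quad
G=\frac{\Lambda\Delta}{q}-C\Sigma-ik .$$
On amplitudes, $D=q\,d/dz+\Delta$ and $\Box=d^2/dz^2-R$. The relations
$U_t=Cp-\gamma$ and $U\cdot U=-1$ give
$$\delta\gamma=Ca-\Sigma\chi,\qquad \delta q=\Lambda a-\Delta\chi/q .$$
The four equations (\ref{mhd}) now linearize, in order, to
\begin{gather*}
\mu'+\Delta\,\delta\rho+\rho(\Sigma\,\delta\gamma+ik\,\delta p)=0,
\qquad D\phi+h^2a-G\chi=0,\\
D\chi=qp'\phi,\qquad \delta f=Da+p'\delta q .
\end{gather*}
We eliminate $\delta\rho=(\mu-\rho\,\delta q)/q$ and use
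$-\Box\phi=\delta(\rho f)$. The result is the exact system
\begin{equation}\label{sys}
\begin{split}
\phi'&=\Pi-Aa,\\
\Pi'&=R\phi-p'\mu-\rho\Delta a,\\
\chi'&=p'\phi-\frac\Delta q\chi,\\
\mu'&=-\frac\Delta q\mu
+\rho\Big[\Big(R-\frac{\Delta^2}{q^2}\Big)\chi+Ga\Big],\\
Ha&=G\chi-q\Pi-\Delta\phi .
\end{split}
\end{equation}
Each step is reversible, so every solution of (\ref{sys}) solves the
linearized GRMHD equations. We write the system as $Y'=M(z)Y$ with
$Y=(\phi,\Pi,\chi,\mu)^T$. The reflection of Section \textbf{3}
preserves it if the signs of $k$, $\Pi$ and $\chi$ are reversed.

We assume that the source is not perturbed. It stays at $z=0$, emits
the same mass flux to each side, and supplies the same total energy
and momentum. Thus $\mu(0^\pm)=0$ and $[\delta T^z{}_\alpha]=0$, where
brackets denote the jump at $z=0$. Maxwell's equations require
$[\phi]=0$. The $t$, $X$ and $z$ components of the stress condition
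then read
$$[A\chi]=0,\qquad [\Pi+ikA\chi]=0,\qquad
[\Lambda\Pi-\rho\Delta\chi]=0 .$$
Here $\rho$ and $\Lambda$ are continuous and
$\Delta(0^+)+\Delta(0^-)=2Es\ne0$. The junction conditions are
therefore
\begin{equation}\label{jc}
[\phi]=[\Pi]=0,\qquad \chi(0^\pm)=\mu(0^\pm)=0 .
\end{equation}
An \emph{unstable mode} is a nonzero solution of (\ref{sys}) and
(\ref{jc}) with $\re s>0$ which decays as $z\to\pm\infty$.

As $z\to\infty$, $M$ tends exponentially to a constant block
triangular matrix $M_\infty$. Its eigenvalues $\zeta$ satisfy
\begin{equation}\label{loc}
(q\zeta+\Delta)^2\big[h^2(\zeta^2-R)-\rho(q\zeta+\Delta)^2\big]=0 .
\end{equation}
Put $\zeta=ik_z$, $\mathbf k=(k,k_z)$, $\mathbf V=(p,q)/\gamma$ and
$\hat\omega=\omega+\beta k$. The first factor describes two modes
carried by the flow. The second gives the usual fast wave relation
\cite{Kom},
$$h^2(\hat\omega^2-|\mathbf k|^2)
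+\rho\gamma^2(\hat\omega-\mathbf k\cdot\mathbf V)^2=0 .$$
For real $\mathbf k$ the left side is nonpositive at
$\hat\omega=\mathbf k\cdot\mathbf V$, so both roots $\hat\omega$ are
real. Any growth must therefore come from the nonuniform part of the
flow.

It also follows that no fast root $\zeta$ is imaginary when
$\re s>0$. For $k=0$ the two fast roots are real multiples of $s$, of
opposite signs because $H>0$. By continuity, for all real $k$ and
$\re s>0$ there is exactly one fast root $\zeta_+$ with
$\re\zeta_+>0$. It represents the wave coming in from infinity. The
other three roots of (\ref{loc}) have negative real parts, and the
decaying solutions form a three-dimensional space \cite{Co}.

Let $l_\infty$ be the left eigenvector of $M_\infty$ for $\zeta_+$.
The $(\phi,\Pi)$ block of $M_\infty$ has upper right entry
$h^2/H\neq0$, so we may normalize the $\Pi$-component of $l_\infty$ to
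$1$. Define $l(z)$ for $z\ge1$ by
\begin{equation}\label{jost}
l(z)=l_\infty+\int_z^\infty l(z')\,(M(z')-M_\infty)\,
e^{(M_\infty-\zeta_+)(z'-z)}\,dz' .
\end{equation}
The matrix exponential grows at most polynomially, so the iteration
series converges locally uniformly in the parameters. Thus $l$ is
analytic in $s$ and continuous in $(s,\epsilon,\eta)$, including
$\eta=0$, where it is also analytic in $\epsilon$. For $k=0$ it
extends continuously to imaginary $s\ne0$, since $\zeta_+$ remains
simple there. Equation (\ref{jost}) gives $l'=-l(M-\zeta_+)$.
Consequently
$$\ell(Y)=e^{-\zeta_+z}\,l(z)Y(z)$$
is independent of $z$ for every solution $Y$. For $\re s>0$ it
vanishes exactly on the decaying solutions.

Let $Y_1$ and $Y_2$ be the solutions with values $(1,0,0,0)^T$ and
$e_2=(0,1,0,0)^T$ at $z=0^+$. Put $b_+=\ell(Y_1)$ and
$d_+=\ell(Y_2)$. Let $b_-$ and $d_-$ be the same quantities for the
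reflected inflow. Decay at both ends requires
$b_\pm\phi(0)\pm d_\pm\Pi(0)=0$. The exact dispersion relation of the
magnetosphere is therefore
\begin{equation}\label{disp}
\mathcal D(s,k)\equiv b_+d_-+b_-d_+=0 .
\end{equation}

\section{Analytical Solutions}

We first solve (\ref{disp}) for fixed $\epsilon$ and $\eta\to0$. Put
$$N=\ln(1/\eta),\qquad \nu=s/\kappa,\qquad
\Phi(w)=\frac{e^w-1-w}{w^2}.$$
The letter $K$ denotes constants independent of $\eta$. We use the
variables $Z=(\phi,\Pi,v,m)^T$, where $\chi=qv$ and
$\mu=\epsilon m/q$. With a dot for $q\,d/dz$, the system (\ref{sys})
becomes
\begin{align*}
\dot\phi&=q(\Pi-\epsilon a),&
\dot\Pi&=qR\phi-\epsilon(p'm+\Delta a),\\
\dot v&=p'\phi-(\Delta+q')v,&
\dot m&=(q'-\Delta)m+(q^2R-\Delta^2)v+qGa,
\end{align*}
with $Ha=qGv-q\Pi-\Delta\phi$. By (\ref{near}), $\Delta=s+O(j)$ and
$qG=\Lambda_0s+O(j)$. Let $\xi_1=N+O(1)$ be the value of $\xi$ at
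$z=1$. On $[0,\xi_1]$ we then have
\begin{equation}\label{pert}
Z_\xi=(M_0+P)Z,\qquad \|P\|\le Kj\le Ke^{\xi-\xi_1}.
\end{equation}
The system $Z_\xi=M_0Z$ is triangular. With
$\tilde v=v+\Lambda_0\phi$ it reads
\begin{equation}\label{inner}
\begin{split}
\phi_\xi&=0,\\
\tilde v_\xi&=(h_0+\nu\Lambda_0)\phi-(\nu+\tanh\xi)\tilde v,\\
m_\xi&=(\tanh\xi-\nu)m-\frac{\kappa\nu^2}{h_0^2}\tilde v,\\
\Pi_\xi&=-\epsilon(h_0-\Lambda_0\tanh\xi)m
-\frac{\epsilon\kappa\nu^2}{h_0^2}(\Lambda_0v-\phi).
\end{split}
\end{equation}

We shall need one reference solution, for $\eta=0$ and $s=\kappa$. In
this case $M_0$ is constant, with eigenvalues $0,0,0,-2$, and
$M_0e_2=0$. Also $P=O(e^\xi)$ as $\xi\to-\infty$. The iteration series
of
$$Z(\xi)=e_2+\int_{-\infty}^\xi e^{M_0(\xi-\xi')}P(\xi')Z(\xi')\,d\xi'$$
converges to a solution $Z_0=e_2+O(z)$ which is analytic in
$\epsilon$. Any solution of the form $e_2+O(z)$ satisfies this
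integral equation, so $Z_0$ is unique. Let $d^0_\pm$ be the value of
$\ell$ on this solution for the two sides.

\begin{lemma}\label{l2}
Let $s=\kappa(1-w/N)$, with $w$ in a compact subset of $\mathbb C$,
and let $Z_2$ be the solution with initial value $e_2$. Then
$Z_2\to Z_0$ at $z=1$ as $\eta\to0$. Every solution with bounded
initial value satisfies, at $z=1$,
\begin{equation}\label{key}
Z=cN^2\Phi(w)\,\phi(0)\,Z_2+O(N),\qquad
c=\frac{\epsilon\kappa}{2h_0^2}.
\end{equation}
Both statements are uniform in $w$.
\end{lemma}

\begin{proof}
Let $\mathcal U(\xi,\xi')$ be the propagator of (\ref{inner}), for
$0\le\xi'\le\xi\le\xi_1$. The homogeneous factors for $\tilde v$ and
$m$ are, respectively,
\begin{align*}
e^{-\nu(\xi-\xi')}\frac{\cosh\xi'}{\cosh\xi}&=O(e^{-(\xi-\xi')}),\\
e^{-\nu(\xi-\xi')}\frac{\cosh\xi}{\cosh\xi'}
&=e^{w(\xi-\xi')/N}\big(1+O(e^{-2\xi'})\big).
\end{align*}
Integrating (\ref{inner}) from top to bottom gives
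\begin{equation}\label{prop}
\|\mathcal U(\xi,\xi')\|\le K(1+\xi-\xi')^2,\qquad \mathcal Ue_2=e_2 .
\end{equation}

Duhamel's formula for (\ref{pert}) has a kernel bounded by
$K(1+\xi_1-\xi')^2e^{\xi'-\xi_1}$, whose integral is bounded
independently of $\eta$. By Gronwall's inequality $Z_2$ is bounded.
Using the formula once more,
$$\|Z_2-e_2\|\le K\int_0^\xi(1+\xi-\xi')^2e^{\xi'-\xi_1}d\xi'\le Kj .$$
On compact subsets of $0<z\le1$, the coefficients converge to those
for $\eta=0$, $s=\kappa$. Every subsequential limit of $Z_2$ is
therefore a solution of the form $e_2+O(z)$, and so equals $Z_0$.

Now solve (\ref{inner}) with bounded data $Z(0)$. We obtain in turn
\begin{align*}
\tilde v&=\tfrac12(h_0+\Lambda_0)\phi(0)+O(N^{-1}+e^{-\xi}),\\
m&=-\frac{\kappa(h_0+\Lambda_0)}{2h_0^2}\phi(0)
\int_0^\xi e^{w\xi'/N}d\xi'+O(1),\\
\Pi&=c\,\xi^2\Phi(w\xi/N)\,\phi(0)+O(N).
\end{align*}
The last line uses $h_0^2-\Lambda_0^2=1$. Return to the full system
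and put $W=Z-cN^2\Phi(w)\phi(0)Z_2$. The function
$\xi^2\Phi(w\xi/N)$ has derivative $O(N)$, and so
$$\|\mathcal U(\xi,0)W(0)\|\le KN(1+\xi_1-\xi).$$
By Duhamel's formula and (\ref{prop}), the quantity
$n(\xi)=\|W(\xi)\|/(1+\xi_1-\xi)$ satisfies
$$n(\xi)\le KN+K\int_0^\xi(1+\xi_1-\xi')^3e^{\xi'-\xi_1}n(\xi')\,d\xi' .$$
Gronwall's inequality gives $n(\xi_1)\le KN$, which is (\ref{key}).
\end{proof}

\begin{lemma}\label{l3}
We have $d^0_+d^0_-\ne0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $k$ is any real number, and $\epsilon$ lies outside a set,
depending on $k$, which has no accumulation point in $[0,\epsilon_*)$.
\item[(b)] $k=0$, $C=\tanh z$, $\Lambda_0\ge3/4$, and
$0<\epsilon<\epsilon_*$ is arbitrary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $d^0_\pm$ is analytic in $\epsilon$ on $[0,\epsilon_*)$, it
suffices to consider $\epsilon=0$. Then $\phi''=R\phi$, $\phi(0)=0$
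and $\phi'(0)=1$. If $\phi$ decayed, we would have
$$\int_0^\infty\big(|\phi'|^2
+[(\kappa-ikC)^2+k^2]|\phi|^2\big)dz=0 .$$
Because $C>0$, the imaginary part forces $k=0$. The real part is then
positive, a contradiction.

(b) The two sides are identical and (\ref{sys}) is real. At infinity
$h=\Lambda_\infty$ and $p_\infty=1/(2\Lambda_\infty^2)$. The condition
$H>0$ gives $\epsilon<\Lambda_\infty^3$. Equation (\ref{wind}) then
gives $\Lambda_\infty>2\Lambda_0/3\ge1/2$, so that
$(1-\Lambda_\infty)p_\infty\le1$. Since $G=s(\Lambda\gamma/q-C)$,
$\Delta=\gamma s$ and $\gamma>q$, it follows that
$$-\Delta/p_\infty\le G\le\Lambda\Delta/q,\qquad R-\Delta^2/q^2<0 .$$

For the solution $Z_0$ we have $\phi=z+O(z^2)$, $a=O(z)$,
$\chi=O(z^2)$ and $\mu=O(1)$ near $z=0$. The integrating factor
$\exp\int(\Delta/q)dz$ is increasing and vanishes at $z=0$. The
equations for $\chi$ and $\mu$ may thus be integrated from $0$ without
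boundary terms.

Let $(0,z_2)$ be the largest interval on which $\Pi>0$ and $\phi'>0$.
On it, $p'>0$ gives $0\le\chi\le p\phi$. Since $p/q=1/(h+\Lambda)$, we
get $G\chi<\Delta\phi$ and hence $a<0$. The equation for $\mu$ now
yields
$$\mu\le Q/p_\infty,\qquad Q(z)=\int_0^z\rho\Delta|a|\,dz' .$$
Therefore $\Pi\ge1-pQ/p_\infty+Q\ge1$ and
$\phi'=\Pi-\epsilon a\ge1$. It follows that $z_2=\infty$ and that
$\phi$ does not decay.
\end{proof}

\begin{theorem}\label{th1}
Fix $k$ and $0<\epsilon<\epsilon_*$ as in either case of Lemma
\ref{l3}. Let $w$ be any nonzero root of $e^w=1+w$. For all
sufficiently small $\eta$, the wind has an unstable mode with
\begin{equation}\label{main}
\omega=kV_F+i\kappa\Big(1-\frac wN\Big)+O(N^{-2}).
\end{equation}
The number of unstable modes tends to infinity as $\eta\to0$.
\end{theorem}

\begin{proof}
Take $s=\kappa(1-w/N)$ with $w$ in a compact set. Applying $\ell$ to
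Lemma \ref{l2} on each side gives $d_\pm\to d_\pm^0$ and
$b_\pm=cN^2\Phi(w)d_\pm+O(N)$. The constant $c$ is the same on both
sides. Hence
$$\frac{\mathcal D}{2cN^2d_+d_-}=\Phi(w)+O(N^{-1}),$$
and the left side is analytic in $w$. Since $\Phi(0)=1/2$, the zeros
of $\Phi$ are the nonzero roots of $e^w=1+w$. They are simple, because
$e^w-1=w\ne0$ at each of them. There are infinitely many by Hadamard's
factorization theorem. Rouch\'e's theorem, on a circle of radius $K/N$
about any one of them, gives a zero of $\mathcal D$. This proves
(\ref{main}).
\end{proof}

The roots are $w=-1-W_n(-1/e)$, where $W_n$ are the branches of the
Lambert function \cite{La}. The first pair is
$w\approx2.09\pm7.46\,i$. The shape of the shift, the loading and the
wave number enter (\ref{main}) only through $\kappa$, the Doppler term
and the remainder.

The theorem does not require a perfectly rigid source. Suppose that
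$v(0^\pm)$, $m(0^\pm)$ and $[\Pi]$ are multiples of $\phi(0)$, with
coefficients analytic in $s$ and bounded near $s=\kappa$ uniformly in
$\eta$. This changes the initial value of $Y_1$ only by an amount
allowed in Lemma \ref{l2}, so (\ref{main}) still holds.

We next ask how small $\eta$ must be when the wind is light. Let
$$\sigma=\frac{h_0^2}{\rho(0)}=\frac{h_0\eta}{\epsilon}$$
be the magnetization at the source. We keep $\sigma$ fixed and let
$\eta\to0$, so that $\epsilon\to0$ as well. The limiting flow has
$\Lambda=\Lambda_0$. For both signs of $z$ define
\begin{gather*}
\bar h=\sqrt{h_0^2-C^2},\qquad
\bar p=\frac{C}{\bar h(\bar h+\Lambda_0)},\\
T(z)=\frac{\ln2|C|}{\kappa}+\int_0^z\Big(\frac{\bar h}{C}
+\frac{C}{\bar h+\Lambda_0}-\frac{C'}{\kappa C}\Big)dz' .
\end{gather*}
The integrand is bounded near $0$. For imaginary $s$ put
\begin{equation}\label{g}
\begin{split}
g(s)&=\frac{(h_0+\Lambda_0)s}{2(\kappa-s)}
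\int_{-\infty}^\infty\bar p'\,e^{-s(T+|z|)}dz,\\
\hat g(s)&=\frac{(h_0+\Lambda_0)s}{2(\kappa-s)}
\int_{-\infty}^\infty\bar p'\,e^{-s(T-z)}dz,\qquad
\sigma_c=\sup_{\Omega\in\mathbb R}|g(-i\Omega)| .
\end{split}
\end{equation}
Since $\bar p'>0$, we have
$0<\sigma_c\le\frac12(h_0+\Lambda_0)[\bar p(\infty)-\bar p(-\infty)]$.
For $C=\tanh z$ and $\Lambda_0=1$ the upper bound is $(1+\sqrt2)/2$.

\begin{theorem}\label{th2}
Let $k=0$, fix $\sigma>0$ and let $\eta\to0$.
\begin{enumerate}
\item[(i)] If $\sigma<\sigma_c$, the wind is unstable for all small
$\eta$. For each real $\Omega$ with $|g(-i\Omega)|>\sigma$, there is a
mode with
$$\re\omega\to\Omega,\qquad
\im\omega=\frac\kappa N\Big(\ln\frac{|g(-i\Omega)|}{\sigma}+o(1)\Big).$$
\item[(ii)] If $\sigma>\sigma_c$, then any given compact subset of
$\{\re s\ge0,\ s\ne0\}$ is free of zeros of $\mathcal D$ for all small
$\eta$.
\item[(iii)] Let $\sigma>\sigma_c$. A fast wave with fixed real
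$\omega\ne0$ and unit amplitude in $\phi$, incident from the horizon
side, reaches $z=+\infty$ with amplitude
\begin{equation}\label{tr}
\mathcal T=1-\frac{\vartheta\,\hat g(s)}{\sigma+\vartheta g(s)}+o(1),
\qquad s=-i\omega,\quad \vartheta=\eta^{s/\kappa}.
\end{equation}
Except at isolated frequencies, $|\mathcal T|>1$ on a sequence of
intervals of $\eta$ accumulating at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider any sequence with $\eta\to0$ and $\re s\ge0$, along which $s$
converges to a nonzero limit and $\eta^{s/\kappa}\to\vartheta$. Then
$|\vartheta|\le1$. If the limit of $s$ has positive real part, then
$\vartheta=0$, and terms containing $\vartheta$ are to be read as
zero. We find the limit of a solution with fixed $\phi(0)$, $\Pi(0)$
and with $\chi(0)=\mu(0)=0$.

Let $\tau(z)=\int_0^z(\gamma/q)\,dz'$ be the time of flight from the
source. The last differential equation of (\ref{sys}) integrates to
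\begin{equation}\label{mu}
\mu(z)=\int_0^ze^{-s(\tau(z)-\tau(z'))}\frac{\epsilon}{q^2}\,S\,dz',
\qquad S=(q^2R-\Delta^2)v+qGa .
\end{equation}
The exponential has modulus at most $1$. On $[0,1]$ we have
$$\frac{\epsilon}{q^2}\,dz\le\frac{K\,d\xi}{\cosh\xi},\qquad
\int_0^1\rho\,dz=O(\eta N).$$
Let $F(z)=\sup_{[0,z]}(|\phi|+|\Pi|)$. The equation for $\chi$ gives
$|\chi|\le KzF$, and hence $|v|\le KF$. It follows that $|a|$, $|S|$
and $|\mu|$ are at most $KF$. The first two equations of (\ref{sys})
now give $F(z)\le F(0)+K\int_0^z(1+\rho)F\,dz'$. Thus all these
quantities are bounded uniformly in $\eta$.

For fixed $\xi$ we have $z=O(\eta)$. Then $\phi\to\phi(0)$,
$\tau\to\xi/\kappa$ and
$$\frac{\epsilon}{q^2}\,dz\to\frac{h_0^2}{\sigma\kappa}
\frac{d\xi}{\cosh\xi},\qquad S\to-\frac{s^2}{h_0^2}\tilde v .$$
Here $\tilde v$ solves (\ref{inner}) with
$\tilde v(0)=\Lambda_0\phi(0)$. For fixed $z>0$, on the other hand,
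$\tau(z)-N/\kappa\to T(z)$. This follows from $\xi=N+\ln2C+o(1)$ and
from the boundedness of $\gamma/q-C'/(\kappa j)$.

For imaginary $\nu$, we use
$(e^{\nu\xi}\tilde v\cosh\xi)_\xi
=(h_0+\nu\Lambda_0)\phi(0)e^{\nu\xi}\cosh\xi$
and integrate by parts against
$\cosh^{-2}\xi=(\tanh\xi-1)_\xi$. This gives
$$\int_0^\infty\frac{e^{\nu\xi}\,\tilde v}{\cosh\xi}\,d\xi
=\Big(\Lambda_0+\frac{h_0+\nu\Lambda_0}{1-\nu}\Big)\phi(0)
=\frac{h_0+\Lambda_0}{1-\nu}\,\phi(0).$$
Dominated convergence in (\ref{mu}) shows that the limiting solution
obeys
\begin{equation}\label{outer}
\mu=-\frac{\vartheta(h_0+\Lambda_0)s^2}{\sigma(\kappa-s)}\,
e^{-sT(z)}\phi(0),\qquad \phi''-s^2\phi=-\bar p'\mu,\qquad \Pi=\phi' .
\end{equation}
Beyond $z=1$ this follows from continuous dependence on the
parameters. By reflection it holds for $z<0$ too.

In the limit $\zeta_+=s$ and $l_\infty=(s,1,0,0)$, so that
$$\ell=\Pi(0)+s\phi(0)-\int_0^\infty e^{-sz}\bar p'\mu\,dz .$$
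Hence $d_\pm\to1$, and adding $b_+$ and $b_-$ gives
\begin{equation}\label{dl}
\mathcal D\to2s\Big(1+\frac{\vartheta g(s)}{\sigma}\Big).
\end{equation}

If $\sigma>\sigma_c$, this limit is never zero. A sequence of zeros in
a fixed compact set would have a subsequence of the kind considered
above. This proves (ii).

For (i), choose $\Omega_\eta\in(2\pi\kappa/N)\mathbb Z$ with
$\Omega_\eta\to\Omega$, and put $s=-i\Omega_\eta+\kappa w/N$. Then
$\eta^{s/\kappa}=e^{-w}$. The limit (\ref{dl}) holds along all
convergent sequences, so $\mathcal D$ converges locally uniformly in
$\re w>0$ to $-2i\Omega[1+e^{-w}g(-i\Omega)/\sigma]$. This function
has zeros on the line $\re w=\ln(|g(-i\Omega)|/\sigma)>0$. Hurwitz's
theorem gives the stated modes.

For (iii), the two incoming amplitudes fix $\phi(0)$ and $\Pi(0)$
through a linear system with determinant $-\mathcal D$. By (\ref{dl})
this determinant is bounded away from zero. The outgoing amplitude is
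also continuous in the parameters. Indeed, all roots of (\ref{loc})
are now imaginary, so (\ref{jost}) applies equally to the other fast
root. We may therefore use (\ref{outer}), whose scattering solution is
$$\phi(z)=e^{-sz}+\frac1{2s}\int_{-\infty}^\infty
e^{-s|z-z'|}\,\bar p'\mu\,dz' .$$
Setting $z=0$ gives $\phi(0)=\sigma/(\sigma+\vartheta g)$. Letting
$z\to\infty$ gives (\ref{tr}).

The function $\hat g$ is analytic near the imaginary axis and is not
identically zero, so its zeros there are isolated. When $\hat g\ne0$,
the leading term of (\ref{tr}) is a nonconstant analytic function of
$\vartheta$ on $|\vartheta|\le1$, equal to $1$ at $\vartheta=0$. By
the maximum principle, its modulus exceeds $1$ on an arc of the unit
circle. As $\eta\to0$, $\vartheta$ passes through this arc infinitely
often.
\end{proof}

Table 1 collects the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|l|}
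\hline
Regime as $\eta\to0$ & Wave number & Behavior of waves\\ \hline
Fixed loading $\epsilon$ & any $k_x$ & Unstable,
$\im\omega\to\kappa$\\
(as in Lemma \ref{l3}) & & \\ \hline
Light wind, $\sigma<\sigma_c$ & $k_x=0$ & Unstable,
$\im\omega\simeq(\kappa/N)\ln(|g|/\sigma)$\\ \hline
Light wind, $\sigma>\sigma_c$ & $k_x=0$ & No growing mode in a fixed
compact set\\
 & & of $\omega\ne0$; transmission given by (\ref{tr})\\ \hline
\end{tabular}
\caption{Growth and transmission of waves for slow injection.}
\end{table}

\section{Conclusion}

We have analyzed cold plasma waves on a self-consistent wind in the
planar analogue of the Kerr magnetosphere. The exact system
(\ref{sys}) and the junction conditions (\ref{jc}) lead to a
dispersion relation for the whole flow. It takes the place of the
local quintic relation of \cite{S2} and has been solved asymptotically
with controlled errors.

The main findings are the following.

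Far from the source the waves do not grow. The pair production region
nevertheless makes the wind unstable when the injection is slow. The
growth rate tends to $\kappa=\beta'(0)/\sqrt{1+\Lambda_0^2}$, which is
independent of the loading. For the shift and the magnitude of pitch
used in \cite{S2}, this rate is $1/\sqrt2$, and every loading
$0<\epsilon<8/27$ is unstable for small $\eta$. All these winds extract
energy from the hole.

For light winds the controlling parameter is the magnetization at the
source. An injection speed below a fixed multiple of the loading,
$\eta/\epsilon<\sigma_c/h_0$, already gives instability. The wind may
then be arbitrarily close to force-free at every fixed $z\ne0$, so a
force-free analysis cannot detect the effect. Above the threshold,
waves cross the source and travel outwards, as proposed in \cite{S2}.
Equation (\ref{tr}) gives their amplitude and shows that they can be
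amplified even for $k_x=0$.

Equations (\ref{mu}) and (\ref{outer}) suggest a simple picture. A
motion of the field lines changes the time which the slow, dense
plasma spends near the source, and so modulates the mass flux. After a
delay of about $N/\kappa$, this plasma is accelerated and reacts on
the field. A fast wave returns the reaction to the source. The loop
requires $\phi(0)\ne0$. It is absent when the field lines are pinned
at the source, as in the disk winds of \cite{An}, where slower
injection was found to favor steadiness.

The results are linear and concern ideal, cold, sub-fast winds with a
thin source. The expansion parameter is $1/\ln(1/\eta)$, and we have
not estimated the constants in the remainders. Theorem \ref{th2}(ii)
is not a full stability theorem, since it covers only $k_x=0$ and
fixed compact frequency ranges. It would be of interest to include
thermal pressure and a source of finite width, and to carry the
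argument over to the Kerr metric itself.

\end{document}
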